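# Single-Sample Prophet Inequalities for Matching with Ratio Below Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of a graph arrive one at a time with independent random values, and we must select a matching online, knowing only one sample from each distribution. Caramanis, Faw, Papadigenopoulos and Pountourakis gave a 32-competitive algorithm. The best ratio known since is 6+4√2 ≈ 11.66, due to Kaplan, Naori and Raz. For every fixed, unknown arrival order, we give a polynomial-time 3.75-competitive algorithm and a comparison-based 4-competitive algorithm. No comparison-based algorithm has ratio below 3. When the order is chosen by an adversary who sees all the randomness, we improve the ratio to 10.8.

## 1. Introduction

### Model

A finite graph $G=(V,E)$ is known in advance. It may have parallel edges but has no loops. Each edge $e$ has an unknown distribution $\mathcal D_e$ on $[0,\infty)$ with finite mean, a *sample* $S_e\sim\mathcal D_e$, and a *value* $R_e\sim\mathcal D_e$. All these variables are independent.

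The algorithm first sees all the samples. The edges then arrive one at a time. When $e$ arrives, the algorithm sees $R_e$ and irrevocably accepts or rejects $e$. The accepted edges must form a matching, and ALG denotes their total value. Let $\mathrm{OPT}(w)$ be the maximum weight of a matching under weights $w$. The algorithm is *$\rho$-competitive* if $\rho\,\mathbb E[\mathrm{ALG}]\ge\mathbb E[\mathrm{OPT}(R)]$ on every instance. It is *ordinal* if it uses the samples and values only through comparisons between them.

We consider two standard arrival models.

- **Fixed order.** The order is arbitrary and unknown to the algorithm, but independent of the samples, the values and the algorithm's coins.
- **Almighty adversary.** The order may depend on all of these.

### Previous results

Azar, Kleinberg and Weinberg [3] introduced single-sample prophet inequalities. Rubinstein, Wang and Weinberg [11] obtained the optimal ratio 2 for selecting one element. Caramanis, Faw, Papadigenopoulos and Pountourakis [4] treated several classes of matroids and proved the first bound for matching in general graphs, namely 32.

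For fixed orders, the matroid problem is now closed. Abdi, Banihashem, Hajiaghayi, Huang, Mittal and Singla [1] give an ordinal 2-competitive algorithm for every matroid.

For matching, the ratio 32 was improved to 16 in [5, 6], and to $6+4\sqrt2\approx11.66$ by Kaplan, Naori and Raz [9]. These analyses allow the order to depend on the realizations. To our knowledge, 11.66 is the best previous bound even for fixed orders. For comparison, with fully known distributions and a fixed order, Ezra, Feldman, Gravin and Tang [7] obtain the ratio $1/0.337<3$.

### New results

**Theorem 1.** For fixed orders, there is an ordinal polynomial-time 4-competitive single-sample algorithm for matching in general graphs.

**Theorem 2.** For fixed orders, there is a polynomial-time $15/4$-competitive single-sample algorithm for matching in general graphs.

**Theorem 3.** Against an almighty adversary, there is an ordinal polynomial-time $54/5$-competitive single-sample algorithm for matching in general graphs.

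**Theorem 4.** No ordinal single-sample algorithm is $\rho$-competitive for a constant $\rho<3$, even on bipartite graphs with a known fixed order.

| Setting | Ratio in [4] | Best previous ratio [9] | This paper |
|---|---|---|---|
| Fixed order | 32 | 11.66 | **3.75** |
| Fixed order, ordinal | 32 | 11.66 | **4** (lower bound **3**) |
| Almighty adversary, ordinal | 32 | 11.66 | **10.8** |

Theorems 1 and 2 use the arrival model of [1, 7], and we do not claim them against an almighty adversary. Theorem 3 holds against the adversary of [4].

### Ideas and credit

From Singla [12] and Abdi et al. [1] we take the idea of a reference state whose distribution is preserved by reversible updates. Their arguments use the fact that changing one weight changes an optimal matroid basis by at most one exchange. This fails for matchings, where a whole alternating path can change.

Our main new idea is to add a uniformly random *vertex set* to the state, and to insert or delete both endpoints of an edge whenever its stored weight changes. The reference matching then changes only in that edge. This gives Theorem 1.

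For Theorem 2, we mix this algorithm with a second one that does well when the first is nearly tight. The second algorithm comes from a general transfer lemma, in the spirit of the stationary schemes of Aminian, Niazadeh and Nuti [2] and the distributional approach to the secretary problem in [1].

Theorem 3 is a sharper analysis of the greedy-based algorithm of [9, 10]. Theorem 4 uses a graph of Gamlath, Kapralov, Maggiori, Svensson and Wajc [8].

## 2. Preliminaries

Write $V(e)$ for the set of endpoints of $e$. Two distinct edges *touch* if they share an endpoint. We write $B+e$ for $B\cup\{e\}$, $B-e$ for $B\setminus\{e\}$, and $w(B)=\sum_{e\in B}w_e$.

Label the edges $1,\dots,m$. A weight vector $w$ orders the edges by decreasing weight, with ties broken by label. The words *precedes*, *earlier* and *later* refer to this order, never to the arrival order. For $F\subseteq E$, the greedy matching $\mathrm{Gr}_w(F)$ scans $F$ in this order and takes each edge that touches no edge already taken.

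Following [11], we generate the input as follows. For each edge $e$, independently draw $x_e^0,x_e^1\sim\mathcal D_e$ and a fair bit $b_e$, and set
$$S_e=x_e^{b_e},\qquad R_e=x_e^{1-b_e}.$$
For $c\in\{0,1\}^E$, put $x^c=(x_e^{c_e})_{e\in E}$.

The algorithms of Sections 3 and 4 store a vector $w$, initially $S$. Coordinate $e$ can change only when $e$ arrives, and only from $S_e$ to $R_e$. Thus $w=x^c$ for a bit vector $c$ that initially equals $b$. Replacing $S_e$ by $R_e$ flips $c_e$, even if the two numbers are equal. We write $c\oplus e$ for the flipped vector. The bits are used only in the analysis. If $c$ is uniform conditionally on $x$, then $x^c$ has the same distribution as $R$.

## 3. Ratio 4

A *selector* assigns to each weight vector $w$ and each $T\subseteq V$ a matching $M(w,T)$ of the induced graph $G[T]$, such that:

- **(S1)** $M(w,T)$ depends only on $T$ and the weights of the edges of $G[T]$.
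- **(S2)** If $e\in M(w,T)$, then $M(w,T\setminus V(e))=M(w,T)-e$.

We use two selectors, both computable in polynomial time. Both clearly satisfy (S1).

The *greedy selector* returns the greedy matching of $G[T]$. If greedy takes $e$, it rejects every edge touching $e$. Deleting rejected edges does not change its output, and afterwards $e$ is isolated. This proves (S2).

The *optimal selector* returns a maximum-weight matching $N$ of $G[T]$, breaking ties by maximizing $\sum_{f\in N}2^{\mathrm{label}(f)}$. The maximizer is unique and both objectives are additive. A matching of $G[T\setminus V(e)]$ better than $N-e$ would, together with $e$, be better than $N$. This proves (S2).

**Algorithm I.** Set $w=S$, and let $T$ be a uniformly random subset of $V$. When $e$ arrives, let $w'$ be $w$ with coordinate $e$ replaced by $R_e$. Then do exactly one of the following.

1. If $e\in M(w,T)$, **reject** $e$ and move to the state $(w',\,T\setminus V(e))$.
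2. If $V(e)\cap T=\emptyset$ and $e\in M(w',T\cup V(e))$, **accept** $e$ and move to the state $(w',\,T\cup V(e))$.
3. Otherwise, **reject** $e$ and keep the state.

The first two cases are disjoint, because case 1 requires $V(e)\subseteq T$.

**Lemma 5.** Algorithm I accepts a matching. For every fixed order,
$$\mathbb E[\mathrm{ALG}]=\mathbb E\big[R(M(R,T^*))\big],$$
where $T^*$ is a uniformly random subset of $V$, independent of $R$.

*Proof.* We first track the matching $M(w,T)$. In case 1, (S1) and (S2) give
$$M(w',T\setminus V(e))=M(w,T\setminus V(e))=M(w,T)-e.$$
In case 2, they give
$$M(w',T\cup V(e))-e=M(w',T)=M(w,T).$$
In case 3, the matching is unchanged and does not contain $e$.

So processing $e$ never changes the membership of any other edge in $M(w,T)$. After the step, $e$ belongs to $M(w,T)$ exactly when it was accepted, and in that case $w_e=R_e$. Hence the final $M(w,T)$ is exactly the accepted set, and $\mathrm{ALG}=w(M(w,T))$.

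Now fix $x$, and regard the state as a pair $(c,T)$. It is initially uniform on $\{0,1\}^E\times2^V$. Cases 1 and 2 for the edge $e$ occur on the disjoint sets
$$X_e=\{(c,T):e\in M(x^c,T)\},$$
$$Y_e=\{(c,T):V(e)\cap T=\emptyset,\ e\in M(x^{c\oplus e},T\cup V(e))\}.$$
Case 1 applies the map $(c,T)\mapsto(c\oplus e,T\setminus V(e))$. This is a bijection from $X_e$ to $Y_e$, and case 2 applies its inverse. All other states stay fixed.

Each step therefore permutes the state space. Since the order is fixed, the whole run is a fixed composition of permutations, so the final state is uniform. Averaging over $x$ proves the lemma. ∎

With the optimal selector, Lemma 5 already gives ratio 4, because each edge of an optimal matching lies in $G[T^*]$ with probability $1/4$. The greedy selector achieves the same bound.

**Lemma 6.** For the greedy selector, every $w$, and a uniformly random $T\subseteq V$,
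$$\mathbb E_T[w(M(w,T))]\ge \mathrm{OPT}(w)/4.$$

*Proof.* Let $y_u(T)$ be half the weight of the edge of $M(w,T)$ that covers $u$, or $0$ if there is none. Then $w(M(w,T))=\sum_u y_u(T)$.

Fix an edge $e=uv$ and a set $T_0\subseteq V\setminus\{u,v\}$. We claim that the sum of $y_u(T)+y_v(T)$ over the four sets $T$ with $T\setminus\{u,v\}=T_0$ is at least $w_e$.

Run greedy on $T_0\cup\{u,v\}$, and let $f$ be the first edge it takes that covers $u$ or $v$. This edge exists and equals or precedes $e$, so $w_f\ge w_e$. If $f$ covers both $u$ and $v$, the claim follows.

Otherwise, say $f$ covers $u$ but not $v$. No edge at $v$ was taken before $f$, so the run on $T_0\cup\{u\}$ takes the same edges up to and including $f$. Thus
$$y_u(T_0\cup\{u,v\})+y_u(T_0\cup\{u\})=w_f\ge w_e,$$
and the claim follows again.

Hence $\mathbb E[y_u(T)+y_v(T)]\ge w_e/4$. Summing over the edges of a maximum-weight matching proves the lemma. ∎

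With the greedy selector, Algorithm I uses only comparisons. Lemmas 5 and 6 therefore prove **Theorem 1**.

## 4. Ratio 15/4

### 4.1 A transfer lemma

Suppose that for every weight vector $w$ we have a probability distribution $\mu_w$ on matchings, depending measurably on $w$. Put $\mu_w(A)=0$ if $A$ is not a matching. Call this family *stable* if
$$\mu_{w'}(B+e)\le\mu_w(B)+\mu_w(B+e)\tag{1}$$
whenever $B\subseteq E-e$ and the vectors $w,w'$ agree outside coordinate $e$.

**Lemma 7.** For every stable family, there is a single-sample algorithm that, for every fixed order, accepts a matching and satisfies
$$\mathbb E[\mathrm{ALG}]=\mathbb E_R\,\mathbb E_{A\sim\mu_R}[R(A)].$$
It runs in polynomial time if $\mu_w$ can be sampled and evaluated in polynomial time.

*Proof.* The state is a pair $(w,A)$. Initially $w=S$ and $A\sim\mu_S$. When $e$ arrives, let $B=A-e$, and let $w'$ be $w$ with coordinate $e$ replaced by $R_e$.

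- With probability $\mu_{w'}(B+e)/\big(\mu_w(B)+\mu_w(B+e)\big)$, accept $e$ and move to $(w',B+e)$.
- Otherwise, reject $e$ and move to $(w,B)$ or $(w',B)$, with probabilities proportional to $\mu_w(B)$ and $\mu_{w'}(B)$.

These rules are well defined. Every state reached has $\mu_w(A)>0$, so the first denominator is positive. The acceptance probability is at most 1 by (1). If $\mu_w(B)=\mu_{w'}(B)=0$, then applying (1) in both directions shows that the acceptance probability equals 1, so the second rule is not used.

Fix $x$. We show by induction on the number of arrivals that the state $(c,A)$ has probability $2^{-m}\mu_{x^c}(A)$. This holds initially.

The step for $e$ changes neither $B$ nor the bits other than $c_e$, so fix these. Let $w^i$ be the stored vector when $c_e=i$, and put
$$a_i=\mu_{w^i}(B+e),\qquad r_i=\mu_{w^i}(B)\qquad(i=0,1).$$
Omit the common factor $2^{-m}$. Before the step, the two states with $c_e=i$ have total mass $a_i+r_i$. Acceptance sends mass exactly $a_{1-i}$ from them to the state with bit $1-i$ and set $B+e$.

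The remaining mass, summed over both values of $i$, is $r_0+r_1$. Whatever its origin, it is divided between the two states with set $B$ in the ratio $r_0:r_1$. So the four states again have masses $a_0,a_1,r_0,r_1$, which completes the induction.

The step for $e$ changes the membership of no other edge in $A$. After it, $e\in A$ exactly when $e$ was accepted, and in that case $w_e=R_e$. Thus the final $A$ is the accepted set and $\mathrm{ALG}=w(A)$. Averaging over $x$ proves the formula. ∎

### 4.2 A stable family

Put $\lambda=8/21$, and note that
$$(1-\lambda)^2=\frac{169}{441}\ge\frac{168}{441}=\lambda.\tag{2}$$

Given $w$, run the following offline experiment. Start with $A=H=\emptyset$ and scan the edges in weight order. For each edge $f$:

- **(a)** If $f$ touches an edge of $H$, skip it.
- **(b)** Otherwise, if $f$ touches an edge of $A$, add it to $H$.
- **(c)** Otherwise, call $f$ *fresh*. Add it to $A$ with probability $\lambda$, and to $H$ with probability $1-\lambda$.

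Both $A$ and $H$ are matchings. Let $\mu_w$ be the distribution of the final set $A$.

**Lemma 8.** This family is stable. It can be sampled and evaluated in polynomial time.

*Proof.* An edge outside $A$ joins $H$ exactly when it touches no earlier edge of $H$. Hence in every run $H=\mathrm{Gr}_w(E\setminus A)$, and $A$ determines the whole run.

Call a matching $A$ *admissible for $w$* if each of its edges precedes all the edges of $\mathrm{Gr}_w(E\setminus A)$ that it touches. By rule (a), every outcome is admissible. Conversely, let $A$ be admissible, and let each coin fall so that a fresh edge is chosen exactly when it belongs to $A$. By induction along the scan, every edge of $A$ is fresh when it is reached, so the outcome is $A$.

In that run, an edge of $H$ is fresh exactly when it touches no edge of $A$. Let $h$ be the number of such edges. Then
$$\mu_w(A)=\lambda^{|A|}(1-\lambda)^{h}\tag{3}$$
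for admissible $A$, and $\mu_w(A)=0$ otherwise. The experiment samples $\mu_w$, and (3) evaluates it.

To prove (1), we may assume that $B+e$ is admissible for $w'$. Let $H=\mathrm{Gr}_{w'}(E\setminus(B+e))$. This matching is the same under $w$, because $w$ and $w'$ order the edges other than $e$ identically. Let $h$ count the edges of $H$ that touch no edge of $B+e$. There are two cases.

*Under $w$, the edge $e$ precedes every edge of $H$ that it touches.* Then $B+e$ is admissible for $w$, and (3) gives $\mu_w(B+e)=\mu_{w'}(B+e)$.

*Under $w$, some edge of $H$ touches and precedes $e$.* Then greedy on $E\setminus B$ rejects $e$, so $\mathrm{Gr}_w(E\setminus B)=H$. Hence $B$ is admissible for $w$. At most two edges of $H$ touch $e$, so at most $h+2$ edges of $H$ touch no edge of $B$. By (2) and (3),
$$\mu_w(B)\ge\lambda^{|B|}(1-\lambda)^{h+2}\ge\lambda^{|B|+1}(1-\lambda)^h=\mu_{w'}(B+e).$$

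In both cases (1) holds. ∎

**Algorithm II** is the algorithm that Lemma 7 gives for this family.

### 4.3 Combining the two algorithms

For a weight vector $w$, define
$$F_1(w)=\mathbb E_T[w(M(w,T))],\qquad F_2(w)=\mathbb E_{A\sim\mu_w}[w(A)],$$
where $M$ is the optimal selector and $T$ is uniform. By Lemmas 5 and 7, Algorithm I with the optimal selector earns $\mathbb E[F_1(R)]$, and Algorithm II earns $\mathbb E[F_2(R)]$.

**Lemma 9.** For every $w$, there is a number $\Delta\ge0$ such that
$$F_1(w)\ge\frac14\,\mathrm{OPT}(w)+\frac{33}{592}\,\Delta,\qquad F_2(w)\ge\frac8{21}\big(\mathrm{OPT}(w)-\Delta\big).$$

*Proof.* Call an edge *leading* if it precedes all other edges with the same endpoints. Fix a maximum-weight matching $O$ that consists of leading edges.

*Step 1: the structure of a run.* Run the experiment of Section 4.2. Let $U$ be the set of fresh edges. It is a matching, because $U\subseteq A\cup H$ and a fresh edge touches no earlier edge of $A\cup H$.

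Let $D$ be the set of edges added by rule (b) at a moment when exactly one of their endpoints is covered by $A$. The edge of $A$ that covers this endpoint is the *parent*. We record three facts.

1. $D\subseteq H$ is a matching. So each edge of $A$ is the parent of at most two edges, and it precedes them.
2. An edge $f\in D$ touches no edge of $U$ except its parent. Indeed, $H$ is a matching, the parent is the only earlier edge of $A$ touching $f$, and all later edges touching $f$ are skipped.
3. Every $f\in U\cup D$ is leading. Indeed, $f$ was not skipped, so an earlier parallel edge would not have been skipped either. If that edge had joined $H$, then $f$ would have been skipped. If it had joined $A$, then $A$ would cover both endpoints of $f$.

Put $U'=U\setminus O$ and $D'=D\setminus O$. Let $D''$ be the set of edges of $D'$ whose parent is not in $O$. Define
$$\Delta=\mathbb E[w(U')+w(D')].$$

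*Step 2: the bound on $F_2$.* Let $e\in O\setminus U$. Since $e$ is not fresh, it touches an earlier edge of $A\cup H$. Let $f$ be the earliest such edge, and charge $e$ to $f$. Then $w_f\ge w_e$, and $f\notin O$ because $O$ is a matching.

A common endpoint of $e$ and $f$ was not covered by $A\cup H$ just before $f$ was scanned. So $f\in U'\cup D'$. At that moment, an edge of $U'$ has two uncovered endpoints and an edge of $D'$ has one. Each endpoint accounts for at most one charge. Therefore
$$w(O)\le w(U\cap O)+2w(U')+w(D')=w(U)+w(U')+w(D').$$
Each fresh edge joins $A$ with probability $\lambda$. Hence
$$F_2(w)=\lambda\,\mathbb E[w(U)]\ge\lambda\big(\mathrm{OPT}(w)-\Delta\big).$$

*Step 3: the bound on $F_1$.* Fix a run of the experiment, and draw $T$ independently. Call the two endpoints of an edge of $O$ *partners*. Give each vertex not covered by $O$ its own dummy partner, which is declared to be in $T$ by an independent fair coin.

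Call a vertex of $G$ *spare* if it is in $T$ and its partner is not. Each vertex is spare with probability $1/4$. These events are independent for vertices in different partner pairs, and two partners are never both spare. Call an edge spare if both its endpoints are spare.

Consider the set $N$ consisting of:

- the edges of $O$ that lie in $G[T]$;
- the spare edges of $U'$;
- the spare edges of $D'$, except those whose parent is a spare edge of $U'$.

Edges of the first kind cover no spare vertex. The sets $U$ and $D$ are matchings, and fact 2 rules out conflicts between the second and third kinds. So $N$ is a matching of $G[T]$.

By fact 3, no edge of $U'\cup D'$ is parallel to an edge of $O$. Its endpoints therefore lie in different partner pairs, and it is spare with probability exactly $1/16$. An edge of $D''$ and its parent span three distinct vertices, so both are spare with probability at most $1/64$. Thus
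$$F_1(w)\ge\mathbb E[w(N)]\ge\frac{w(O)}4+\frac{w(U')+w(D')}{16}-\frac{w(D'')}{64}.\tag{4}$$

Now average over the experiment, and put $d=\mathbb E[w(D'')]$. Clearly $d\le\mathbb E[w(D')]$. Fact 1 gives
$$d\le2\,\mathbb E[w(A\setminus O)]=2\lambda\,\mathbb E[w(U')].$$
Hence $\Delta\ge d/(2\lambda)+d=\frac{37}{16}d$. Substituting $d\le\frac{16}{37}\Delta$ into the average of (4) gives
$$F_1(w)\ge\frac{\mathrm{OPT}(w)}4+\Big(\frac1{16}-\frac1{148}\Big)\Delta=\frac{\mathrm{OPT}(w)}4+\frac{33}{592}\Delta.\qquad∎$$

**Proof of Theorem 2.** With probability $48/55$, run Algorithm I with the optimal selector. Otherwise, run Algorithm II. By Lemma 9, for every $w$,
$$
\begin{aligned}
\frac{48}{55}F_1(w)+\frac7{55}F_2(w)
&\ge\frac1{55}\Big(12+\frac83\Big)\mathrm{OPT}(w)+\frac1{55}\Big(\frac{99}{37}-\frac83\Big)\Delta\\
&=\frac4{15}\,\mathrm{OPT}(w)+\frac{\Delta}{6105}\ \ge\ \frac4{15}\,\mathrm{OPT}(w).
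\end{aligned}
$$
Setting $w=R$ and taking expectations completes the proof. ∎

## 5. The almighty adversary

Put $p=2/3$ and $s=1/3$. The following is the greedy-based algorithm of [9, 10], in single-sample form.

**Algorithm III.** Color each edge independently, red with probability $p$ and blue with probability $s$. Let $w_e=S_e$ for red edges and $w_e=R_e$ for blue edges. Before the arrivals, compute the greedy matching $H$ of the red edges. A blue edge is a *candidate* if, under $w$, it precedes every edge of $H$ that it touches. Accept an arriving edge if it is a candidate and both its endpoints are unmatched.

For every arrival order, the accepted set is a maximal matching within the set of candidates. This is the only property of the accepted set that we use.

The vector $w$ is distributed as $R$ and is independent of the colors. Fix $w$, and reveal the colors in weight order. Call an edge *live* if it touches no earlier live red edge. Whether an edge is live is determined before its color is revealed. The live red edges form $H$, and the live blue edges are the candidates. Let $L$ be the expected total weight of the live edges.

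We first reprove a bound from [9]. Let $O$ be a maximum-weight matching. Each edge of $O$ is live or touches an earlier edge of $H\setminus O$, and each edge touches at most two edges of $O$. So
$$w(O)\le w(\{e\in O:e\text{ is live}\})+2w(H\setminus O).$$
Each live edge is red with probability $p$, and $2p\ge1$. Taking expectations gives
$$\mathrm{OPT}(w)\le2pL.\tag{5}$$

### Good and bad candidates

For the analysis, attach a dummy pendant edge to every vertex, and put the dummy edges at the end of the weight order. They are colored like the other edges and can be live, but they are never candidates and do not count toward $L$. Also give each real edge an independent *extra coin*, red with probability $p$, which is revealed after all the colors.

For a candidate $g$ with endpoint $u$, let $n_u(g)$ be the first live edge at $u$ after $g$. It exists, because if no later real edge at $u$ is live, then the dummy edge at $u$ is live.

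A candidate $g=uv$ is *good* if both of its two *test coins* are red. If $n_u(g)\neq n_v(g)$, the test coins are the colors of these two edges. If $n_u(g)=n_v(g)$, they are the color of that edge and the extra coin of $g$. No later candidate touches a good edge. In particular, the good edges form a matching.

For each edge, fix in advance which endpoint is called $u$ and which is called $v$. For $j\ge1$, a candidate $f=uv$ is *$j$-bad* if:

- **(B1)** the first $j$ live edges at $u$ after $f$ are candidates $g_1,\dots,g_j$, and $g_j$ is good; and
- **(B2)** $n_v(f)$ is blue and is not incident with $u$.

A candidate is *bad* if it is $j$-bad for some $j$.

**Lemma 10.** For every arrival order, $\mathrm{ALG}\ge w(\text{good edges})-w(\text{bad edges})$.

*Proof.* Assign each good edge to itself if it is accepted. Otherwise assign it to an accepted edge that touches it. Such an edge exists by maximality, and it precedes the good edge. Since the good edges form a matching, an accepted edge $f$ receives at most two of them. If it receives at most one, then $w_f$ is at least the weight it receives.

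Suppose $f$ receives two. Let $f^*=uv$ be the last candidate with the same endpoints as $f$, possibly $f$ itself. The two good edges are disjoint. So one of them, $g$, contains $u$ but not $v$, and the other, $h$, contains $v$ but not $u$. Since they are good, both come after $f^*$.

Because $g$ is live, every earlier live edge at $u$ is blue. So $f^*$ satisfies (B1), with $g_j=g$ for some $j$. Likewise, $n_v(f^*)$ is either $h$ or a live edge at $v$ before $h$, so it is a candidate. By the choice of $f^*$, it is not incident with $u$. So (B2) holds and $f^*$ is bad. Moreover,
$$w_f\ge w_g+w_h-w_{f^*}.$$
Distinct accepted edges have distinct edges $f^*$. Summing over the accepted edges proves the lemma. ∎

**Lemma 11.** Conditionally on being a candidate, an edge is good with probability $p^2$, and bad with probability at most $s^2p$.

*Proof.* Condition on the colors up to and including the candidate $f=uv$. The remaining coins are independent.

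Consider a gambler with initial capital 1 who may predict any remaining coin just before it is revealed. A correct red prediction multiplies the capital by $1/p$, a correct blue prediction multiplies it by $1/s$, and a wrong prediction sets it to 0. The capital is a martingale with finitely many steps, so its final expectation is 1.

Each test coin of $f$ can be recognized before it is revealed. Let the gambler predict red for both. The final capital is $p^{-2}$ if $f$ is good and 0 otherwise. So $f$ is good with probability $p^2$.

Now fix $j$. Let the gambler predict blue for the first $j$ live edges at $u$ after $f$, and blue for $n_v(f)$. If the $j$-th of these edges at $u$ turns out to be a candidate, the gambler also predicts red for its two test coins. If two instructions ever concern the same coin, the gambler stops predicting.

If $f$ is $j$-bad, these $j+3$ coins are distinct. Indeed, $n_v(f)$ differs from every $g_i$ by (B2), the two test coins differ by definition, and the blue coins differ from the red ones. All the predictions are then correct, so the final capital is $s^{-(j+1)}p^{-2}$. Thus $f$ is $j$-bad with probability at most $s^{j+1}p^2$. Finally,
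$$\sum_{j\ge1}s^{j+1}p^2=s^2p.\qquad∎$$

**Proof of Theorem 3.** The expected total weight of the candidates is $sL$. By Lemmas 10 and 11 and inequality (5),
$$\mathbb E[\mathrm{ALG}\mid w]\ge s(p^2-s^2p)L\ge\frac{s(p-s^2)}2\,\mathrm{OPT}(w)=\frac5{54}\,\mathrm{OPT}(w).$$
Averaging over $w$ completes the proof. ∎

## 6. A lower bound for ordinal algorithms

**Proof of Theorem 4.** Suppose an ordinal algorithm earns at least $\alpha\,\mathbb E[\mathrm{OPT}(R)]$ on every instance. Let $n$ be even.

The *core*, taken from [8], has vertices $u_1,\dots,u_n,v_1,\dots,v_n$ and an edge $u_iv_j$ whenever $i+j\le n+1$. The *level* of this edge is $i+j-1$. The edges of level $k$ form a matching of size $k$. Attach a new pendant edge to every core vertex. The resulting graph is bipartite. Fix an arrival order in which all the core edges come first.

In all our instances, the core edges of level $k$ have a deterministic value $t_k$, where $t_1>\dots>t_n>0$. When all the pendant samples are zero, the comparisons available during the core arrivals have the same outcomes in every such instance. Let $q_{ij}$ be the probability that the algorithm accepts $u_iv_j$ in this situation. For a core vertex $z$, let $q(z)$ be the sum of $q_{ij}$ over the core edges at $z$.

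*Every vertex must often stay unmatched.* Fix a core vertex $z$ and $\delta\in(0,1)$. Give the pendant edge at $z$ the value $1/\delta$ with probability $\delta$, and 0 otherwise. Give the other pendant edges value 0, and choose the $t_k$ so that the core has total weight at most $\delta$. Then $\mathbb E[\mathrm{OPT}(R)]\ge1$.

The vertex $z$ is unmatched after the core arrivals with probability at most $1-q(z)+\delta$. This event is independent of the value of its pendant edge. So $\mathbb E[\mathrm{ALG}]\le1-q(z)+2\delta$. Letting $\delta\to0$ gives
$$q(z)\le1-\alpha.\tag{6}$$

*Every prefix of levels must be served.* Give all the pendant edges value 0. Let $t_1,\dots,t_k$ tend to 1 and the remaining values tend to 0. Since level $k$ is a matching of size $k$,
$$\sum_{i+j-1\le k}q_{ij}\ge\alpha k.\tag{7}$$

Put $\beta_i=\max\{n/2+1-i,\,0\}$. Then $n+2-i-j\le\beta_i+\beta_j$ and $\sum_i\beta_i=n(n+2)/8$. Summing (7) over $k=1,\dots,n$ and applying (6) gives
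$$\alpha\,\frac{n(n+1)}2\le\sum_{i+j\le n+1}(n+2-i-j)\,q_{ij}\le\sum_i\beta_i\big(q(u_i)+q(v_i)\big)\le(1-\alpha)\frac{n(n+2)}4.$$
Hence $\alpha\le(n+2)/(3n+4)$, which tends to $1/3$ as $n\to\infty$. ∎

The optimal ordinal ratio for fixed orders therefore lies between 3 and 4. Known distributions allow a ratio strictly below 3 [7]. So ordinal single-sample algorithms cannot match full distributional knowledge for matchings, although they can for matroids [1]. The exact optimal ratios in the three settings of the table remain open.
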